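\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hs}{H_{\mathrm{sing}}}

\title[Semistability of singular hypersurfaces by a parameter count]{Semistability of singular projective hypersurfaces by a parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mordant's criterion for the (semi)stability of a projective hypersurface in terms of its degree, its maximal multiplicity and the dimension of its singular locus. Earlier proofs establish a family of inequalities between pairs of weights of a one-parameter subgroup, and then add them up. We replace this by a single count of unknowns and equations, in the manner of Tsen's theorem. The proof covers both parts of the criterion, in every characteristic.
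\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field, and let $H \subset \PP^N_k$, $N \geq 1$, be the hypersurface defined by a nonzero form $F \in k[X_0,\dots,X_N]$ of degree $d \geq 2$. It may be reducible or non-reduced. We call $H$ stable or semistable when $[F]$ is so for the action of $\SL_{N+1,k}$ on forms of degree $d$.

We write $\delta$ for the largest multiplicity of a point of $H$. We write $s$ for the dimension of the singular locus $\Hs$, which is the zero set of $F, \partial_0 F, \dots, \partial_N F$, with $s=-1$ when $H$ is smooth. This note gives a new proof of the following result.

\begin{theorem}[{Mordant \cite[Theorem 1.1]{Mordant}}]\label{MainThm}
Put $c := \min(N+1, s+3)$.
\begin{enumerate}
\item The hypersurface $H$ is semistable if $d \geq c\,\delta$, and stable if $d > c\,\delta$.
\item Suppose that $N \geq 2$, and that at no point of multiplicity $\delta$ is the projective tangent cone of $H$ a cone over a hypersurface in a hyperplane of $\PP^{N-1}_k$. Then $H$ is semistable if $d \geq c\,(\delta-1)$, and stable if $d > c\,(\delta-1)$.
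\end{enumerate}
\end{theorem}

For $N=2$, the tangent cones excluded in (2) are those supported at a single point of $\PP^1_k$. For every $N \geq 2$, hyperplanes are among the excluded tangent cones. The hypothesis of (2) therefore forces $\delta \geq 2$ and $s \geq 0$.

\subsection{} The idea of the proof is as follows.

\subsubsection{} Suppose that a one-parameter subgroup with weights $\alpha_0 \leq \dots \leq \alpha_N$ shows that $H$ is not stable. Substitute for each $X_i$ an unknown polynomial $x_i(z)$ of degree less than $\alpha_i$. Then $F$ becomes zero, and $\partial_i F$ becomes a polynomial of degree less than $-\alpha_i$. So the positive weights count unknowns, and the negative weights count the equations which say that $x(z)$ is a singular point. Since the weights add up to zero, almost everything cancels when the two counts are compared. What remains is an inequality between just three weights (Proposition \ref{count}). The theorem follows from it by looking at one monomial of $F$.

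\subsubsection{} Two general results are used: the Hilbert--Mumford criterion, recalled in Section \ref{secHM}, and Krull's dimension theorem. The proof itself consists of Section \ref{secCount} and Subsection \ref{subsecProof}. In particular the smooth case \cite[Proposition 4.2]{MFK} is reproved, not assumed.

\subsection{} Mordant's proof rests on a lemma of Benoist \cite[Lemme 3.2]{Benoist}. He \cite{He} has since sharpened the numerical condition in Part (1), working over $\mathbb{C}$ with $N \geq 2$ and $d \geq 3$; that argument goes through the same kind of inequalities as Benoist's. These are the closest earlier works, and we compare them with the present proof in an appendix (Section \ref{secApp}). Criteria in terms of finer invariants of the singularities are due to Lee \cite{Lee}, for the log canonical threshold, and to Park \cite{Park}, for the minimal exponent.

Solving equations in polynomials of bounded degree by counting their coefficients is the method of Tsen \cite{Tsen} and Lang \cite{Lang}, and bounding the dimension of a family of such solutions by interpolation is also standard. We know of no earlier use of these devices for Theorem \ref{MainThm}. The choice of a monomial in Subsection \ref{subsecProof} is Mordant's \cite[Proposition 2.3]{Mordant}; we include its short justification.

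\section{The Hilbert--Mumford criterion}\label{secHM}

We use the notation of \cite{Benoist} and \cite{Mordant}.

\begin{definition}
A \emph{weight vector} is a nonzero $\alpha \in \Z^{N+1}$ such that
$$\alpha_0 \leq \dots \leq \alpha_N \quad \mbox{and} \quad \alpha_0 + \dots + \alpha_N = 0.$$
The \emph{$\alpha$-degree} of $X_0^{m_0} \cdots X_N^{m_N}$ is $\sum_i m_i \alpha_i$, and $\deg_\alpha F$ is the largest $\alpha$-degree of a monomial occurring in $F$.
\end{definition}

Every weight vector satisfies $\alpha_0 < 0 < \alpha_N$. For hypersurfaces, the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK} reads as follows.

\begin{proposition}\label{HM}
The hypersurface $H$ is semistable (resp. stable) if and only if $\deg_\alpha F \geq 0$ (resp. $\deg_\alpha F > 0$) for every system of homogeneous coordinates and every weight vector $\alpha$.
\end{proposition}

From now on we fix a system of coordinates and a weight vector $\alpha$.

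\section{Weights and dimension of the singular locus: the parameter count}\label{secCount}

We use Krull's theorem in this form: a nonempty subset of $k^n$ defined by $q$ polynomial equations has dimension at least $n-q$ (see \cite[Chapter I, Proposition 7.1]{Hartshorne}). Put
$$r := c-2 = \min(N-1, s+1) \geq 0.$$

\begin{proposition}\label{count}
If $\deg_\alpha F \leq 0$, then
\begin{equation}\label{key}
\alpha_0 + r\,\alpha_{N-1} + \alpha_N \geq 0.
\end{equation}
\end{proposition}

\begin{proof}
Write $b := \alpha_{N-1}$. As the weights add up to zero, $\alpha_0 + (N-1) b + \alpha_N \geq 0$. This gives \eqref{key} if $r = N-1$ or $b \leq 0$, so we assume that $r = s+1$ and $b > 0$. Let $R$ be the sum of the positive weights. The negative weights then have sum $-R$.

Consider the vector space
$$V := \big\{ x = (x_0,\dots,x_N) \in k[z]^{N+1} \;:\; \deg x_i < \min(\alpha_i, b) \mbox{ for all } i \big\},$$
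where $\deg 0 = -\infty$, so that $x_i = 0$ when $\alpha_i \leq 0$. Only $\alpha_N$ can exceed $b$, hence
$$\dim V = R - \alpha_N + b.$$
Substituting $x \in V$ into a nonconstant monomial of $\alpha$-degree $w$ gives a polynomial in $z$ of degree less than $w$. The monomials of $F$ have $\alpha$-degree at most $0$, so those of $\partial_i F$ have $\alpha$-degree at most $-\alpha_i$. They are all nonconstant, since $d \geq 2$. Therefore
\begin{equation}\label{subst}
F(x) = 0 \quad \mbox{and} \quad \deg \partial_i F(x) < -\alpha_i \qquad \mbox{for all } x \in V.
\end{equation}

Choose distinct $z_1, \dots, z_b \in k$, and let $W \subset V$ be defined by the conditions
$$\partial_1 F(x) = \dots = \partial_N F(x) = 0 \mbox{ in } k[z], \qquad \partial_0 F(x) \mbox{ vanishes at } z_1, \dots, z_b.$$
By \eqref{subst}, the first group amounts to $\sum_{i \geq 1} \max(-\alpha_i, 0) = R + \alpha_0$ equations on $V$, one for each coefficient. The second consists of $b$ equations. Since $0 \in W$, Krull's theorem gives
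$$\dim W \geq (R - \alpha_N + b) - (R + \alpha_0 + b) = -\alpha_0 - \alpha_N.$$
On the other hand, the linear map $x \mapsto (x(z_1), \dots, x(z_b))$ is injective on $V$, because $\deg x_i < b$. It sends $W$ into $C^b$, where $C \subset k^{N+1}$ is the affine cone over $\Hs$, of dimension $s+1 = r$. Hence $\dim W \leq rb$, and \eqref{key} follows.
\end{proof}

\section{Proof of Theorem \ref{MainThm} and variants}

\subsection{}\label{subsecProof} Put $e := \delta$ in Part (1) and $e := \delta - 1$ in Part (2). We assume that $\deg_\alpha F \leq 0$ and prove that
\begin{equation}\label{goal}
\deg_\alpha F \geq (d - ce)\, \alpha_N.
\end{equation}
As $\alpha_N > 0$, this rules out $\deg_\alpha F < 0$ when $d \geq ce$, and $\deg_\alpha F \leq 0$ when $d > ce$. By Proposition \ref{HM}, the theorem will follow.

Let $m \in \{0, \dots, \delta\}$ be the multiplicity of $H$ at $P := [0 : \dots : 0 : 1]$. This means that
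$$F = X_N^{d-m} f(X_0, \dots, X_{N-1}) + (\mbox{terms of lower degree in } X_N),$$
where $f$ is a nonzero form of degree $m$. When $m \geq 1$, it is an equation of the projective tangent cone at $P$.

\subsubsection{} Suppose that $m \leq e$. By \eqref{key}, we have $\alpha_0 \geq -(r+1)\alpha_N$. Any monomial of $X_N^{d-m} f$ then shows that
$$\deg_\alpha F \geq m\,\alpha_0 + (d-m)\,\alpha_N \geq e\,\alpha_0 + (d-e)\,\alpha_N \geq (d - ce)\,\alpha_N.$$

\subsubsection{}\label{secondcase} Otherwise we are in Part (2) and $m = \delta = e+1$. Here $e \geq 1$, and $r \geq 1$ because $N \geq 2$ and $s \geq 0$. By the hypothesis on tangent cones, some monomial of $f$ is divisible by $X_{N-1}$. Using this monomial, then \eqref{key}, and then $1 - er \leq 0$, we get
\begin{align*}
\deg_\alpha F &\geq e\,\alpha_0 + \alpha_{N-1} + (d-e-1)\,\alpha_N \\
&\geq (1 - er)\,\alpha_{N-1} + (d-2e-1)\,\alpha_N \;\geq\; (d - ce)\,\alpha_N.
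\end{align*}
This proves \eqref{goal}, and with it Theorem \ref{MainThm}. \qed

\subsection{Variants of Theorem \ref{MainThm}}

The same count gives slightly more. The proof above does not depend on these remarks.

\subsubsection{} The vectors $x(z_1), \dots, x(z_b)$ lie in the subspace defined by $X_i = 0$ for all $i$ with $\alpha_i \leq 0$. The form $F$ vanishes on this subspace, since $\deg_\alpha F \leq 0$. So Theorem \ref{MainThm} remains true with $s$ replaced by the largest dimension of $\Hs \cap L$, where $L$ runs over the linear subspaces \emph{contained in $H$}. This includes the variant in \cite[4.2.1]{Mordant}, where $L$ runs over all hyperplanes.

\subsubsection{} Let $j := N - r \geq 1$. If $\deg_\alpha F \leq 0$, then
\begin{equation}\label{keybis}
\alpha_0 + \alpha_j + \alpha_{j+1} + \dots + \alpha_N \geq 0.
\end{equation}
This is clear if $j = 1$ or $\alpha_j \leq 0$. Otherwise $r = s+1$, and we repeat the count with $b := \alpha_j$. The only change is that $\dim V = R - (\alpha_{j+1} + \dots + \alpha_N) + rb$, and the inequality $\dim V - (R + \alpha_0 + b) \leq rb$ becomes \eqref{keybis}.

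It follows that, for $\delta \geq 2$, Part (2) holds as soon as no tangent cone at a point of multiplicity $\delta$ has an equation which is a polynomial in $N-r$ linear forms. Indeed, in \ref{secondcase} the form $f$ then involves some $X_i$ with $i \geq j$, and \eqref{keybis} gives
$$\deg_\alpha F \geq e\,\alpha_0 + \alpha_j + (d-e-1)\,\alpha_N \geq (1-e)\,\alpha_j + (d-e-1-er)\,\alpha_N \geq (d-ce)\,\alpha_N.$$

\section{Appendix: comparison with the earlier proofs}\label{secApp}

\subsection{} The main step in \cite{Mordant} is the family of inequalities
\begin{equation}\label{pairs}
\deg_\alpha F \geq \alpha_u + (d-1)\,\alpha_v \qquad (u, v \geq 0, \ u+v = N-s-1),
\end{equation}
which come from Benoist's lemma. To prove them, one decomposes $F$ along the flag of coordinate subspaces. For each pair with $u \leq v$ that violates \eqref{pairs}, one builds from this decomposition a subvariety of $\Hs$ of dimension greater than $s$. The pairs with $u > v$ are reduced to these. The inequalities are then added, to control $\alpha_1 + \dots + \alpha_{N-s-2}$. The argument of \cite[Section 4]{He} first bounds the number of weights of a given sign, then proves the needed cases of \eqref{pairs} by a similar decomposition, and adds them in the same way.

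\subsection{} Proposition \ref{count} takes the place of all these steps. Like them, it rests on the Jacobian description of $\Hs$ and on Krull's theorem. But it applies that theorem once, to a single set $W$, and needs no decomposition of $F$, no pairing of the weights and no summation over pairs.

The inequalities \eqref{pairs} do carry more information than \eqref{key}. They imply \eqref{keybis}, and the factor $d-1$ in the case $u=0$ is the source of the sharper constant in \cite{He}. That refinement is not part of Theorem \ref{MainThm}, and we have not reproved it.

\end{document}
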